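\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}

\title[Holomorphicity of Kobayashi isometric embeddings]{A short proof of the holomorphicity of Kobayashi isometric embeddings between bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F45, 32M15, 53C35}
\keywords{bounded symmetric domain, Kobayashi metric, isometric embedding, minimal disc, holomorphicity}

\begin{document}

\begin{abstract}
Kim and Seo proved that a $C^1$ map between bounded symmetric domains which preserves the Kobayashi distance is holomorphic or anti-holomorphic, provided that the source is irreducible and its rank is at least that of the target. We give a short proof based on the parallelogram law and one curvature inequality. It uses no induction on the rank, no classification and no boundary theory. Rademacher's theorem then removes the smoothness assumption, which recovers a theorem of Lemmens and Walsh.
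\end{abstract}

\maketitle

\section{Introduction}

Biholomorphic and anti-biholomorphic maps preserve the Kobayashi distance. Conversely, one may ask how much of the complex structure this distance remembers, and in particular whether a map which preserves it must be holomorphic or anti-holomorphic. Following \cite{KS24}, we call $f\colon\Omega\to\Omega'$ a \emph{totally geodesic isometric embedding} for the Kobayashi metrics if
\[
d^K_{\Omega'}(f(x),f(y))=d^K_\Omega(x,y)\qquad\text{for all }x,y\in\Omega .
\]
Neither smoothness nor surjectivity is part of this definition.

Positive answers were given by Seshadri--Verma \cite{SV06} for equidimensional strongly pseudoconvex domains under a boundary regularity assumption, by Gaussier--Seshadri \cite{GS13} for strongly convex domains, and by Antonakoudis \cite{A17} for complete disc-rigid domains. These results cover the unit balls. They do not cover bounded symmetric domains of higher rank, which contain isometric discs such as $\zeta\mapsto(\zeta,\bar\zeta)$. For these domains the basic result is the following.

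\begin{theorem}[Kim--Seo, Lemmens--Walsh]\label{main}
Let $f\colon\Omega\to\Omega'$ be a map between bounded symmetric domains which preserves the Kobayashi distance. If $\Omega$ is irreducible and $\rank(\Omega)\geq\rank(\Omega')$, then the two ranks are equal and $f$ is holomorphic or anti-holomorphic.
\end{theorem}

Kim and Seo \cite[Theorem 1.1]{KS24} proved this for $C^1$ maps. Their argument describes the Kobayashi geodesics with the help of the classification, determines the isometries of the polydisc, and follows boundary components through an induction on the rank. Lemmens and Walsh \cite{LW25} removed the $C^1$ assumption by studying the horofunction boundary and its Gromov product in the language of JB$^*$-triples. They also obtained a genus inequality and the linearity of $f$ when $f(0)=0$, which we do not discuss. More recently Hatori \cite{Ha26} treated local isometries by an argument of Mazur--Ulam type, which requires the map to be a bijection between open sets.

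The purpose of this note is to prove Theorem \ref{main} directly from the Polydisc Theorem. The same proof gives the two other theorems of \cite{KS24}. The first concerns reducible domains; in the form below it is also contained in \cite{LW25}.

\begin{theorem}\label{reducible}
Let $\Omega=\Omega_1\times\cdots\times\Omega_m$ be a product of irreducible bounded symmetric domains, and let $f\colon\Omega\to\Omega$ preserve the Kobayashi distance. Then
\[
f(z_1,\dots,z_m)=\bigl(f_1(z_{\sigma(1)}),\dots,f_m(z_{\sigma(m)})\bigr)
\]
for a permutation $\sigma$ and maps $f_i\colon\Omega_{\sigma(i)}\to\Omega_i$, each of which is biholomorphic or anti-biholomorphic.
\end{theorem}

The second restricts only the ranks of the vectors tangent to the image. In the arXiv version of \cite{KS24}, to which our numbering refers, it carries the extra hypothesis that $f$ extends continuously to the boundary. We do not need that hypothesis.

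\begin{theorem}\label{vector}
Let $f\colon\Omega\to\Omega'$ be a $C^1$ map between bounded symmetric domains which preserves the Kobayashi distance. If $\Omega$ is irreducible and $\rank df(v)\leq\rank(\Omega)$ for every tangent vector $v$ of $\Omega$, then $f$ is holomorphic or anti-holomorphic.
\end{theorem}

Some condition on the rank is necessary, as the disc $\zeta\mapsto(\zeta,\bar\zeta)$ shows. The map $(\zeta,\eta)\mapsto(\zeta,\bar\eta)$ of the bidisc shows that irreducibility is necessary as well.

The idea is to pass from the Kobayashi metric to the Bergman metric. On the tangent space of a maximal polydisc, the former is the maximum norm and the latter, suitably normalized, is the Euclidean norm. The parallelogram law then forces $df$ to preserve the Bergman length of rank one vectors (Lemma \ref{average}). So every minimal disc is mapped onto a totally geodesic surface of curvature $-4$, and such a surface is a complex curve (Proposition \ref{disc}). Rank one needs no separate treatment, and none of the rigidity theorems above is used.

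The individual tools are classical. The averaging in Lemma \ref{average} is the usual computation of the Banach--Mazur distance between $\ell^r_\infty$ and $\ell^r_2$ (see \cite{TJ89}). The comparison of the two metrics underlies Kor\'anyi's Schwarz lemma \cite{Kor66}, and it is used for rank one vectors in \cite{KS24}. Proposition \ref{disc} combines the argument of Myers--Steenrod \cite{MS39} with a splitting of the curvature familiar from the work of Siu \cite{S80}. The last step, from minimal discs to the whole domain by connectedness, follows the idea of \cite[Lemma 4.1]{KS24}. Our contribution is the observation that the averaging argument replaces the study of geodesics and of the boundary.

\section{Preliminaries}

\subsection{Bounded symmetric domains}
The facts in this subsection are standard; see \cite{He78, L77, M89, W72}. We give the unit disc $\Delta$ the Poincar\'e metric $|d\zeta|^2/(1-|\zeta|^2)^2$, of curvature $-4$, and write $\rho$ for its distance.

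Let $\Omega\subset\mathbb C^n$ be a bounded symmetric domain of rank $r$ in its Harish-Chandra realization. It is convex and circled, so it is the open unit ball of a complex norm $\|\cdot\|$. The identity component $G$ of $\operatorname{Aut}(\Omega)$ acts transitively on $\Omega$, and the stabilizer $K$ of $0$ acts linearly. If $\Omega$ is irreducible, then $K$ acts irreducibly on the real vector space $\mathbb C^n$. All tangent vectors are real, and $J$ denotes the complex structure.

Rescale the Bergman metric on each irreducible factor so that the minimum of its holomorphic sectional curvature is $-4$. This gives a complete $G$-invariant K\"ahler metric $g$ on $\Omega$, with sectional curvature $\leq0$ and holomorphic sectional curvature $\geq-4$. We write $|v|$ for the $g$-length of a tangent vector and $d^g_\Omega$ for the Riemannian distance.

\begin{theorem}[Polydisc Theorem]\label{polydisc}
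There are linearly independent vectors $e_1,\dots,e_r\in\mathbb C^n$, each lying in one irreducible factor, such that
\begin{enumerate}
\item $\|\sum\zeta_je_j\|=\max|\zeta_j|$ for all $\zeta\in\mathbb C^r$;
\item $\zeta\mapsto\sum\zeta_je_j$ embeds the Riemannian product $\Delta^r$ isometrically in $(\Omega,g)$ as a totally geodesic submanifold;
\item every $K$-orbit in $\mathbb C^n$ meets the complex span of $e_1,\dots,e_r$.
\end{enumerate}
\end{theorem}

For $\phi\in G$ we call $(d\phi_0e_1,\dots,d\phi_0e_r)$ a \emph{frame} at $\phi(0)$. By (3), every tangent vector $v$ is a complex linear combination of the members of some frame. The least number of members needed is the \emph{rank} of $v$; thus $\rank v\le r$. The discs $\zeta\mapsto\phi(\zeta e_j)$ are the \emph{minimal discs}. Their nonzero tangent vectors are the vectors of rank one.

\subsection{The Kobayashi metric on bounded symmetric domains}
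The Kobayashi distance $d^K_\Omega$ is the integrated form of the infinitesimal Kobayashi metric $k_\Omega$. Both are $G$-invariant, and holomorphic maps do not increase them; see \cite{Kob98}. For $\|e\|=1$, the map $\zeta\mapsto\zeta e$ from $\Delta$ to $\Omega$ has a linear left inverse $\Omega\to\Delta$ by the Hahn--Banach theorem. Hence
\begin{equation}\label{radial}
d^K_\Omega(\zeta e,\eta e)=\rho(\zeta,\eta)\quad(\zeta,\eta\in\Delta),\qquad k_\Omega(0;e)=1 .
\end{equation}
In particular $d_\Omega^K(0,z)=\tanh^{-1}\|z\|$ and $k_\Omega(0;v)=\|v\|$. We may therefore write $\|v\|$ for the Kobayashi length of a tangent vector at any point. For every frame $(u_1,\dots,u_r)$, Theorem \ref{polydisc} gives
\begin{equation}\label{frame}
\Bigl\|\sum\zeta_ju_j\Bigr\|=\max|\zeta_j|,\qquad
\Bigl|\sum\zeta_ju_j\Bigr|^2=\sum|\zeta_j|^2 .
\end{equation}
Consequently
\begin{equation}\label{norms}
\|v\|^2\leq|v|^2\leq(\rank v)\,\|v\|^2
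\end{equation}
for every tangent vector $v$, and integration along curves gives
\begin{equation}\label{distances}
d^K_\Omega\leq d^g_\Omega\leq\sqrt r\,d^K_\Omega .
\end{equation}
We use the same notation on the target domain $\Omega'$.

\section{Rank one vectors and geodesic discs in bounded symmetric domains}

\begin{lemma}\label{average}
Let $f\colon\Omega\to\Omega'$ preserve the Kobayashi distance and be differentiable at $p$. Suppose that all vectors in the image of $df_p$ have rank at most $s$, where $s\leq r=\rank(\Omega)$. Then $s=r$, and $|df_p(v)|=|v|$ for every $v\in T_p\Omega$ of rank one.
\end{lemma}

\begin{proof}
Composing with automorphisms, we may assume that $p=0$ and $f(0)=0$. Then $\|f(z)\|=\|z\|$ by \eqref{radial}, so the real linear map $T=df_0$ satisfies $\|Tw\|=\|w\|$ for all $w$.

Let $v$ have rank one and $|v|=1$. By \eqref{frame} there are vectors $v_1=v,v_2,\dots,v_r$ such that each $v_j$, and each sum $\sum\varepsilon_jv_j$ with $\varepsilon\in\{\pm1\}^r$, has Kobayashi length $1$. So \eqref{norms}, applied in $\Omega'$, gives $|Tv_j|^2\geq1$ and $|T(\sum\varepsilon_jv_j)|^2\leq s$. By the parallelogram law,
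\[
r\ \leq\ \sum_{j=1}^r|Tv_j|^2
\ =\ \frac1{2^r}\sum_{\varepsilon\in\{\pm1\}^r}\Bigl|\sum_{j=1}^r\varepsilon_jTv_j\Bigr|^2
\ \leq\ s\ \leq\ r .
\]
Hence $s=r$ and $|Tv_j|=1$ for every $j$.
\end{proof}

\begin{proposition}\label{disc}
Every distance preserving map $h\colon(\Delta,\rho)\to(\Omega',d^g_{\Omega'})$ is holomorphic or anti-holomorphic.
\end{proposition}

\begin{proof}
We first recall why $h$ is smooth. It takes geodesics to geodesics of the same speed, so there is a map $L\colon T_0\Delta\to T_{h(0)}\Omega'$ with $L(0)=0$ and $h(\exp_0tu)=\exp_{h(0)}(tL(u))$ for $t\geq0$. On a Riemannian manifold, $t^{-1}d(\exp tu,\exp tw)\to|u-w|$ as $t\to0^+$. Therefore $L$ preserves Euclidean distances, and so it is linear. Thus $h=\exp_{h(0)}\circ L\circ\exp_0^{-1}$ is a smooth, totally geodesic isometric immersion. By the Gauss equation, $\Omega'$ has sectional curvature $-4$ on every plane tangent to $h(\Delta)$.

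Regard the curvature $R$ of $\Omega'$ as a symmetric bilinear form on $2$-vectors, so that $R(X\wedge Y,X\wedge Y)$ is the sectional curvature when $X,Y$ are orthonormal. Let $H(U,V)=R(U\wedge JU,V\wedge JV)$ be the bisectional curvature. We have $H(U,U)\geq-4|U|^4$, and the Bianchi identity gives
\[
H(U,V)=R(U\wedge V,U\wedge V)+R(U\wedge JV,U\wedge JV)\leq0 .
\]
Write $\zeta=x+iy$. At a given point, let $X,Y$ be the orthonormal pair obtained by normalizing $\partial_xh,\partial_yh$, and put
\[
A=\tfrac12(X-JY),\qquad B=\tfrac12(X+JY).
\]
Then $X=A+B$, $Y=JA-JB$ and $|A|^2+|B|^2=1$. Moreover
\[
X\wedge Y=A\wedge JA-B\wedge JB+(B\wedge JA-A\wedge JB).
\]
The term in parentheses lies in the kernel of $R$, by the K\"ahler identity $R(JU\wedge JV,\cdot)=R(U\wedge V,\cdot)$. Hence
\begin{align*}
-4&=H(A,A)-2H(A,B)+H(B,B)\\
&\geq-4\bigl(|A|^4+|B|^4\bigr)=-4+8|A|^2|B|^2 .
\end{align*}
So $A=0$ or $B=0$, that is, $\partial_yh=\pm J\partial_xh$. As $\partial_xh$ never vanishes, the sign is constant on $\Delta$.
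\end{proof}

\section{Proof of theorems}

Let $f\colon\Omega\to\Omega'$ preserve the Kobayashi distance. Fix $e\in\{e_1,\dots,e_r\}$, and for $\phi\in G$ consider the restriction of $f$ to a minimal disc,
\[
h_\phi\colon\Delta\to\Omega',\qquad h_\phi(\zeta)=f(\phi(\zeta e)).
\]

\begin{proof}[Proof of Theorem \ref{main} for $C^1$ maps]
Lemma \ref{average} applies at every point, with $s=\rank(\Omega')$. So the ranks are equal, and $df$ preserves the $g$-length of vectors tangent to minimal discs. Thus $h_\phi$ takes the geodesic segment from $\zeta$ to $\eta$ to a curve of the same Riemannian length, and
\begin{equation}\label{upper}
d^g_{\Omega'}(h_\phi(\zeta),h_\phi(\eta))\leq\rho(\zeta,\eta).
\end{equation}
On the other hand, \eqref{distances} and \eqref{radial} give
\[
d^g_{\Omega'}(h_\phi(\zeta),h_\phi(\eta))\geq d^K_{\Omega'}(h_\phi(\zeta),h_\phi(\eta))=\rho(\zeta,\eta).
\]
By Proposition \ref{disc}, each $h_\phi$ is holomorphic or anti-holomorphic. It cannot be both, since it is injective. Each alternative defines a closed subset of $G$, because $h_\phi$ depends continuously on $\phi$ in the topology of locally uniform convergence. As $G$ is connected, the same alternative holds for all $\phi$. Differentiating $h_\phi$ at $0$, we obtain
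\begin{equation}\label{CR}
df_p(Jv)=\pm J\,df_p(v)\qquad\text{for }p=\phi(0),\ v=d\phi_0(e),
\end{equation}
with a sign independent of $\phi$. For fixed $p$ these vectors $v$ span $T_p\Omega$ over $\mathbb R$, since $\Omega$ is irreducible and hence $Ke$ spans $\mathbb C^n$. So \eqref{CR} holds for all $p$ and $v$, and $f$ is holomorphic or anti-holomorphic.
\end{proof}

This proves the theorem as stated by Kim and Seo. The general case needs only a little measure theory in addition.

\begin{proof}[Proof of Theorem \ref{main} in general]
By \eqref{distances}, $f$ is Lipschitz for the Riemannian distances. By Rademacher's theorem it is differentiable outside a Borel null set $N$. Lemma \ref{average} applies at every point outside $N$; in particular the ranks are equal.

To prove \eqref{upper}, let $c$ be the unit speed geodesic segment from $\zeta$ to $\eta$ in $\Delta$. For each $t$ the map $\phi\mapsto\phi(c(t)e)$ is a submersion $G\to\Omega$, so the preimage of $N$ has Haar measure zero. By Fubini's theorem, for almost every $\phi$ we have $\phi(c(t)e)\notin N$ for almost every $t$. For such $\phi$, the Lipschitz curve $h_\phi\circ c$ has unit speed almost everywhere by Lemma \ref{average}. This gives \eqref{upper} for almost every $\phi$, and then for every $\phi$ by continuity.

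The argument following \eqref{upper} now yields \eqref{CR}, with a constant sign, for all $p\notin N$ and $v\in T_p\Omega$. Since $f$ is locally Lipschitz, either $\bar\partial f=0$ or $\partial f=0$ in the sense of distributions. By Weyl's lemma, $f$ is holomorphic or anti-holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reducible}]
Irreducibility was used above only to show that $Ke$ spans $\mathbb C^n$. If we choose $e$ in the factor $\Omega_i$, then $Ke$ spans $T_0\Omega_i$. So \eqref{CR} holds for almost every $p$ and all $v$ tangent to the $i$-th factor, with a sign depending only on $i$. Let $\tau$ be complex conjugation in the factors with negative sign and the identity in the others. As before, $f\circ\tau\colon\tau(\Omega)\to\Omega$ is holomorphic. It is an injective map between domains of the same dimension, so its image is open. The image is also closed, because $d^K_\Omega$ is complete. Hence $f\circ\tau$ is biholomorphic, and so it is an isometry of the Bergman metrics. By the uniqueness of the de Rham decomposition, it is a product of biholomorphisms between the irreducible factors, taken in some order.
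\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
Lemma \ref{average} applies at every point with $s=\rank(\Omega)$. This gives \eqref{upper}, and the rest of the proof of Theorem \ref{main} for $C^1$ maps does not involve the rank of $\Omega'$.
\end{proof}

\begin{thebibliography}{Kob98}

\bibitem[A17]{A17}
Antonakoudis, S. M. {\it Isometric disks are holomorphic}. Invent. Math. {\bf 207} (2017), no. 3, 1289--1299.

\bibitem[GS13]{GS13}
Gaussier, H.; Seshadri, H. {\it Totally geodesic discs in strongly convex domains}. Math. Z. {\bf 274} (2013), no. 1--2, 185--197.

\bibitem[Ha26]{Ha26}
Hatori, O. {\it Local-to-global isometries on bounded symmetric domains and JB-cones via generalized gyrovector spaces}. arXiv:2609.13620.

\bibitem[He78]{He78}
Helgason, S. {\it Differential geometry, Lie groups, and symmetric spaces}. Academic Press, New York, 1978.

\bibitem[KS24]{KS24}
Kim, S.-Y.; Seo, A. {\it Holomorphicity of totally geodesic Kobayashi isometry between bounded symmetric domains}. J. Lond. Math. Soc. (2) {\bf 109} (2024), no. 3, e12882; arXiv:2202.05473.

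\bibitem[Kob98]{Kob98}
Kobayashi, S. {\it Hyperbolic complex spaces}. Grundlehren Math. Wiss. {\bf 318}, Springer, Berlin, 1998.

\bibitem[Kor66]{Kor66}
Kor\'anyi, A. {\it A Schwarz lemma for bounded symmetric domains}. Proc. Amer. Math. Soc. {\bf 17} (1966), 210--213.

\bibitem[LW25]{LW25}
Lemmens, B.; Walsh, C. {\it Carath\'eodory distance-preserving maps between bounded symmetric domains}. arXiv:2507.08639.

\bibitem[L77]{L77}
Loos, O. {\it Bounded symmetric domains and Jordan pairs}. Lecture notes, University of California, Irvine, 1977.

\bibitem[M89]{M89}
Mok, N. {\it Metric rigidity theorems on Hermitian locally symmetric manifolds}. Series in Pure Mathematics {\bf 6}, World Scientific, Teaneck, NJ, 1989.

\bibitem[MS39]{MS39}
Myers, S. B.; Steenrod, N. E. {\it The group of isometries of a Riemannian manifold}. Ann. of Math. (2) {\bf 40} (1939), no. 2, 400--416.

\bibitem[SV06]{SV06}
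Seshadri, H.; Verma, K. {\it On isometries of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 5} (2006), no. 3, 393--417.

\bibitem[S80]{S80}
Siu, Y.-T. {\it The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}. Ann. of Math. (2) {\bf 112} (1980), no. 1, 73--111.

\bibitem[TJ89]{TJ89}
Tomczak-Jaegermann, N. {\it Banach--Mazur distances and finite-dimensional operator ideals}. Longman, Harlow, 1989.

\bibitem[W72]{W72}
Wolf, J. A. {\it Fine structure of Hermitian symmetric spaces}. Symmetric spaces, 271--357, Pure Appl. Math. {\bf 8}, Dekker, New York, 1972.

\end{thebibliography}
\end{document}
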